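\documentclass[a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{claim}{Claim}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{New Bounds for Instantaneous Non-Local Computation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a new protocol for instantaneous non-local computation, the general form of the attacks on quantum position verification that motivate the garden-hose model. Two players can apply any unitary on $n+n$ qubits, with error $\eps$ and one simultaneous exchange of messages, using $4n$ classical bits in each direction and $O(16^n\log(1/\eps))$ ebits. Previous general protocols need communication exponential in $n$, and both communication and entanglement polynomial in $1/\eps$. Our message length is independent of $\eps$ and within a factor 2 of optimal. All but $5n$ of the ebits are handed back, so $r$ successive rounds need only $O(16^n\log(r/\eps)+nr)$ ebits in total. The method extends to arbitrary channels, and gives exact protocols for all reversible classical maps. Finally, routing a qubit according to Inner Product, with constant error and messages of bounded length, costs $\Theta(n)$ ebits.
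\end{abstract}

\section{Introduction}

\subsection{Background: The Model}

Buhrman, Fehr, Schaffner and Speelman \cite{BFSS} introduced the garden-hose model to measure the cost of one family of attacks on quantum position verification. In these attacks a pipe is an EPR pair, a hose is a Bell measurement, and the water is a qubit that is teleported back and forth. Klauck and Podder \cite{KP} proved linear lower bounds on the number of pipes and asked for super-linear ones. The reason to want such bounds is a question about all attacks: what resources do two distant players need in order to imitate one prover who stands between them?

In a position-verification scheme on a line, two verifiers send quantum and classical inputs towards a claimed position. The honest prover applies a joint operation to them and returns one part of the result to each verifier. Two attackers, Alice and Bob, intercept one input each. They may share entanglement, but the timing leaves room for only one simultaneous exchange of messages. Their problem is called \emph{instantaneous non-local computation}; see \cite{MayBook} for a recent account.

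With two messages in sequence the problem would be easy. Alice teleports her input to Bob, he applies the operation, and he teleports her output back. The difficulty is that Bob has to act before he learns the outcome of Alice's teleportation. For a unitary on $n+n$ qubits and error $\eps$ the following is known.

\begin{itemize}
\item Every unitary can be implemented with doubly exponential entanglement, by a method of Vaidman \cite{Vaidman} that Buhrman et al.~\cite{BCF} turned into an attack.
\item Beigi and K\"onig \cite{BK} reduced the entanglement to $O(n2^{8n}/\eps^2)$ using port-based teleportation. One player processes all ports and sends data for each of them, so the communication is exponential as well. Better analyses lower the exponents, but the number of ports must grow polynomially with $1/\eps$ \cite{PBT}.
\item Special unitaries are cheaper. Gonzales and Chitambar \cite{GC} achieve entanglement $O(\log(1/\eps))$ for two qubits, Yu \cite{Yu} treats controlled unitaries, and Speelman \cite{Speelman} uses garden-hose protocols to treat circuits of low $T$-depth.
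\item In $f$-routing, the task behind the garden-hose model, a single qubit must go to the side named by $f(x,y)$. Bogner \cite{BognerUp} recently showed that linear entanglement suffices for every $f$, with exponential communication. An AI-generated protocol presented by May \cite{MayCDS} makes both resources polynomial. These results do not cover general unitaries.
\end{itemize}

\subsection{Our Results}

Our main result is a general protocol that does not use port-based teleportation.

\begin{theorem}\label{thm:intro}
For every unitary on $n+n$ qubits and every $0<\eps\le 1$ there is a protocol with error $\eps$ in which each player sends $4n$ classical bits, and which uses at most $2\cdot16^n\log(1+4/\eps)+5n$ ebits.
\end{theorem}

To our knowledge this is the first protocol for general unitaries with subexponential communication, and the first whose entanglement is polylogarithmic in $1/\eps$. Merely swapping the two inputs needs $2n$ bits in each direction. So, for the worst-case unitary, forcing the messages to be simultaneous costs at most a factor 2 in communication.

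The theorem extends to arbitrary channels, and to operations that depend on classical inputs $x,y$. Apart from $x$ and $y$ themselves, the messages do not grow with the classical inputs. Hence no two-verifier scheme of this form can force well-entangled attackers to communicate much more than the honest parties do.

The exponentially large part of the entanglement is returned at the end. Since its size depends only logarithmically on the error, it can serve a very large number of rounds. The amortized cost of attacking a sequentially repeated scheme is therefore $O(n)$ ebits per round, for every unitary, even if the attackers can only communicate classically.

We then consider exact protocols. We obtain them for all unitaries that permute the computational basis, and for $f$-routing with four bits in each direction. For routing by Inner Product we prove that any attack with constant error and $c$ bits of messages needs $\Omega(n/2^c)-1$ ebits, which is tight for every constant $c\ge 8$.

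We do not settle whether general unitaries need exponential entanglement: our bound is still exponential in $n$. We also prove no new lower bound on the number of pipes in a garden-hose protocol.

Several ingredients come from earlier work. Hiding a group element by multiplying it with a random one goes back to Kilian \cite{Kilian} and to Feige, Kilian and Naor \cite{FKN}. Brakerski and Yuen \cite{BY} apply this idea to quantum states. Allerstorfer et al.~\cite{ABMSV} showed that purifying a private classical protocol yields a routing protocol, and our recovery step is coherent teleportation \cite{Harrow}. Finite sets that imitate a unitary group appear in Yu's protocol for controlled unitaries \cite{Yu}. We obtain ours by the matching argument used to construct Haar measure \cite{MS}.

\subsection{Organization}

The body contains the constructions and the ideas behind them. The remaining proofs are collected in the appendix.

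\section{Preliminaries}

\subsection{Definition of the Model}

Logarithms are binary, $\|\cdot\|$ is the Euclidean norm for vectors and the operator norm for matrices, and $\Phi_D=D^{-1/2}\sum_{i=1}^D\ket{i}\ket{i}$.

\begin{definition}
A \emph{task} is a family of channels from registers $AB$ to registers $A'B'$, indexed by $x\in\X$ and $y\in\Y$, where $\X,\Y$ are finite. Alice receives $x$ and $A$, Bob receives $y$ and $B$. In a \emph{protocol} they share $\Phi_D$ and act in two steps.
\begin{enumerate}
\item Each player applies a quantum instrument that depends on his or her own classical input. Its outcome, a bit string of fixed length, is the player's \emph{message}. The messages are exchanged, together with $x$ and $y$.
\item Each player applies a channel that may depend on $x$, $y$ and both messages. Alice outputs $A'$ and Bob outputs $B'$.
\end{enumerate}
The protocol has \emph{error} $\eps$ if for all $x,y$ and every input state, possibly entangled with a reference, the resulting state is within trace distance $\eps$ of the correct one. It is \emph{exact} if $\eps=0$. It uses $\log D$ \emph{ebits}.
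\end{definition}

Communication means the length of the messages; we do not charge for $x$ and $y$. A single unitary is a task with $|\X|=|\Y|=1$.

\begin{definition}
In \emph{$f$-routing}, for $f:\X\times\Y\to\{0,1\}$, the registers $A,B,A',B'$ are single qubits and $B$ starts in $\ket0$. The two qubits are to be swapped if $f(x,y)=1$ and left in place otherwise.
\end{definition}

\subsection{Pauli Operators and Teleportation}

For $a=(a',a'')\in\{0,1\}^{2j}$ let $P_a=X^{a'}Z^{a''}$ be the corresponding Pauli operator on $j$ qubits. The vectors $\beta_a=(P_a^\dagger\otimes I)\Phi_{2^j}$ form an orthonormal basis. For every state $\chi$ of $j$ qubits,
\begin{equation}\label{eq:tele}
\chi\otimes\Phi_{2^j}=2^{-j}\sum_{a\in\{0,1\}^{2j}}\beta_a\otimes P_a\chi .
\end{equation}
By linearity this also holds when $\chi$ is entangled with other registers. To \emph{teleport} $\chi$, the sender measures the first two registers in the basis $(\beta_a)$. The outcome $a$ is uniform, whatever $\chi$ is, and the receiver holds $P_a\chi$.

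In a unitary task $(U_{x,y})$ we write $m$ for the number of qubits of $AB$, $k$ for that of $A$, and $\ell$ for that of $B'$.

\section{From Keys to Protocols}

The idea is as follows. Alice teleports her input to Bob. He encrypts the entire input with a random unitary that both of them know, and teleports the result to her. Meanwhile Alice, who knows the outcome of the first teleportation, changes her copy of the key. When she decrypts with the changed key she can produce the desired output, except that Bob's part of it is multiplied by a random Pauli operator $P_g$. She erases her record of $g$, so that $g$ survives, in superposition, only on Bob's side. By (\ref{eq:tele}), holding $g$ in this way is the same as holding that part of the output.

We first isolate what is needed of the keys. For a unitary task, $a\in\{0,1\}^{2k}$ and $g\in\{0,1\}^{2\ell}$, put
\[
W_{x,y,a}=U_{x,y}(P_a^\dagger\otimes I_B),\qquad
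T_{x,y,a,g}=W_{x,y,a}^\dagger\,(I_{A'}\otimes P_g)\,W_{x,y,a}.
\]

\begin{definition}\label{def:key}
A \emph{$\delta$-key space} for the task consists of a finite set $\Omega$, a map $h_y:\Omega\to U(2^m)$ for each $y$, and a permutation $\pi_{x,a,g}$ of $\Omega$ for each $x,a,g$, with the following property. For all $x,y,a,g$ and $\omega\in\Omega$ there is a complex number $\lambda=\lambda(x,y,a,g,\omega)$ of modulus 1 such that
\[
\bigl\|\lambda\, h_y(\pi_{x,a,g}(\omega))^\dagger\, h_y(\omega)-T_{x,y,a,g}\bigr\|\le\delta .
\]
\end{definition}

Note that $h_y$ does not depend on $x$ or $a$, and that $\pi_{x,a,g}$ does not depend on $y$. This lets each player do his or her part before hearing from the other.

\begin{lemma}\label{lem:key}
A unitary task with a $\delta$-key space $\Omega$ has a protocol with error $\delta$ that uses $\log|\Omega|+k+m+2\ell$ ebits. Alice sends $2k+2\ell$ bits and Bob sends $2m$ bits.

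Moreover, the shared state contains a factor $\Phi_{|\Omega|}$ that is returned: the final joint state of the outputs, the reference and this factor is within trace distance $\delta$ of the correct state tensored with $\Phi_{|\Omega|}$.
\end{lemma}

Here is the protocol. The players share $k+m$ EPR pairs for two teleportations. They also share registers $G_A,G_B$ in the state $\Phi_{4^\ell}$, with basis vectors $\ket g$, and key registers $K_A,K_B$ in the state $\Phi_{|\Omega|}$, with basis vectors $\ket\omega$.

\begin{description}
\item[First step, Alice.] She teleports $A$ to Bob and obtains $a$. She applies $\ket{g,\omega}\mapsto\ket{g,\pi_{x,a,g}(\omega)}$ to $G_AK_A$. She measures $G_A$ in the Hadamard basis and obtains $t\in\{0,1\}^{2\ell}$. Her message is $(a,t)$.
\item[First step, Bob.] Let $M$ consist of the target of Alice's teleportation together with $B$. Controlled on the value $\omega$ of $K_B$, he applies $h_y(\omega)$ to $M$. He teleports $M$ to Alice and obtains $b$. His message is $b$.
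\item[Second step, Alice.] She applies $P_b^\dagger$ to the target of Bob's teleportation. Controlled on the value $\omega'$ of $K_A$, she then applies $W_{x,y,a}\,h_y(\omega')^\dagger$ to it. She outputs the part $A'$ of the result.
\item[Second step, Bob.] He applies
\[
\ket{g,\omega}\mapsto(-1)^{t\cdot g}\,\lambda(x,y,a,g,\omega)\,\ket{g,\pi_{x,a,g}(\omega)}
\]
to $G_BK_B$, and then $\ket g\mapsto\beta_g$ to $G_B$. He outputs the first $\ell$ qubits of $G_B$.
\end{description}

The keys may be very long, but they never travel. Bob's second step brings his key back into agreement with Alice's, which removes all information about $g$ from the key registers.

\section{A Protocol for Every Unitary}

\subsection{Finite Key Spaces}

If keys could range over the whole group $U(2^m)$, Alice would simply replace $h$ by $hT^\dagger$. For a finite set of keys we must round this product, and the rounding has to be a bijection. A net of minimum size has this property.

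\begin{lemma}\label{lem:net}
For every $d\ge1$ and $\delta>0$ there is a set $\Omega_0\subseteq U(d)$ with $|\Omega_0|\le(1+4/\delta)^{2d^2}$ such that for every $V\in U(d)$ some permutation $\sigma_V$ of $\Omega_0$ satisfies $\|\sigma_V(h)-hV\|\le\delta$ for all $h\in\Omega_0$.
\end{lemma}

\begin{theorem}\label{thm:main}
For every unitary task and every $0<\eps\le1$ there is a protocol with error $\eps$ in which Alice sends $2k+2\ell$ bits, Bob sends $2m$ bits, and the number of ebits is at most
\[
2\,|\Y|\,4^m\log(1+4/\eps)+k+m+2\ell .
\]
\end{theorem}

\begin{proof}
Take $\Omega_0$ from Lemma \ref{lem:net} with $d=2^m$ and $\delta=\eps$. Let $\Omega=\Omega_0^{\Y}$ and $h_y(\omega)=\omega_y$. Let $\pi_{x,a,g}$ act on each coordinate $y$ by $\sigma_V$, where $V=T_{x,y,a,g}^\dagger$. By unitary invariance of the norm, and taking adjoints,
\[
\|\sigma_V(h)^\dagger h-T_{x,y,a,g}\|=\|h^\dagger\sigma_V(h)-V\|=\|\sigma_V(h)-hV\|\le\eps .
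\]
So $\Omega$ is an $\eps$-key space with $\lambda=1$, and Lemma \ref{lem:key} applies.
\end{proof}

Theorem \ref{thm:intro} is the case $k=\ell=n$, $m=2n$, $|\Y|=1$. The entanglement does not depend on $|\X|$, so Alice's classical input may even be a description of the unitary. Exchanging the roles of the players replaces $|\Y|$ by $|\X|$.

\subsection{Channels and the Length of the Messages}

\begin{corollary}\label{cor:channel}
Suppose that each of $A,B,A',B'$ has $n$ qubits. Every task has a protocol with error $\eps$ in which Alice sends $4n$ bits, Bob sends $12n$ bits, and $O(|\Y|\,2^{12n}\log(1+4/\eps))$ ebits are used.
\end{corollary}

The corollary follows by dilating the channels to unitaries. The dilation makes the exponent of the entanglement larger than with port-based teleportation. For general channels the gain thus lies in the communication and in the dependence on $\eps$.

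Superdense coding shows that linear communication cannot be avoided.

\begin{claim}\label{cl:swap}
In any protocol with error below $1/2$ for swapping two $n$-qubit registers, each message has at least $2n$ bits.
\end{claim}

\section{Reusing the Keys}

Position-verification schemes are usually repeated sequentially. Attackers who only exchange classical messages cannot create new entanglement between rounds, so one might hope that $r$ rounds cost them $r$ times as much as one. This fails for every scheme whose entanglement cost is much more than linear.

\begin{theorem}\label{thm:reuse}
Suppose that $r$ unitary tasks on $m$ qubits, with the same set $\Y$, are presented one after the other. The inputs of each round may depend arbitrarily on earlier outputs. Then all rounds can be carried out with total error $\eps$, with the messages of Theorem \ref{thm:main} in each round, and with at most
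\[
2\,|\Y|\,4^m\log(1+4r/\eps)+4mr
\]
ebits altogether.
\end{theorem}

As $r$ grows, the cost per round tends to at most $4m$ ebits. The logarithmic dependence on the error is essential here, because each round must have error $\eps/r$.

\section{Exact Protocols}

No rounding is needed if the operators $T_{x,y,a,g}$ generate a finite group.

\begin{theorem}\label{thm:exact}
If all $T_{x,y,a,g}$ lie in a finite group $\Gamma\subseteq U(2^m)$, then the task has an exact protocol with the messages of Theorem \ref{thm:main} and at most $|\Y|\log|\Gamma|+4m$ ebits. In particular, if every $U_{x,y}$ permutes the computational basis, then $|\Y|(m+1)2^m+4m$ ebits suffice.
\end{theorem}

For $f$-routing the group consists of two-qubit Pauli operators, and the keys for different $y$ can be linear functions of one common string. The resulting protocol is a purified form of the standard linear scheme for conditional disclosure of secrets (compare \cite{ABMSV}). We record it because of the length of its messages.

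\begin{theorem}\label{thm:route}
Let $\rho$ be the rank over $\F_2$ of the communication matrix of $f$. Then $f$-routing has an exact protocol with $4\rho+9$ ebits in which each player sends 4 bits.
\end{theorem}

By comparison, the attack given by a garden-hose protocol communicates the outcomes of all its Bell measurements, two bits for each hose.

\section{A Lower Bound for Attacks with Short Messages}

Let $IP(x,y)=\sum_{i=1}^n x_iy_i \bmod 2$. Klauck and Podder \cite{KP} showed that garden-hose attacks on $IP$-routing need $n$ pipes. For arbitrary attacks, linear bounds on the entanglement are known when one of the two routing cases must be handled without error \cite{ACM}. With error in both cases the known bound is logarithmic \cite{BognerLow}. We show that it becomes linear when the messages are as short as in Theorem \ref{thm:route}.

\begin{theorem}\label{thm:lower}
If a protocol for $IP$-routing has error $1/10$, uses $\Phi_D$, and has messages of total length $c$, then $1+\log D=\Omega(n/2^c)$.
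\end{theorem}

The value of $IP$ can be read off from a sum of $2^c$ trace norms, which measures how much Bob learns about the qubit. Each trace norm is approximated by a polynomial of degree $O(2^c)$ in the players' measurement operators. Such a polynomial cannot correlate with $IP$ unless $D$ is large. Together with Theorem \ref{thm:route}, this determines the cost of $IP$-routing as $\Theta(n)$ ebits for every constant $c\ge8$.

\section{Open Problems}

\begin{itemize}
\item Does polynomial entanglement suffice for every unitary? A first step would be to determine the size of the smallest $\delta$-key space of a random unitary, for constant $\delta$.
\item Are $\Omega(\log(1/\eps))$ ebits necessary for some fixed unitary?
\item Our messages have $4n$ bits and the lower bound is $2n$. Can every unitary be implemented with no more communication than the swap?
\item Our players keep the key registers coherent until the messages arrive. Can every measurement, with any number of outcomes, be performed with short messages if they must measure everything in the first step?
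\item The protocol relies on one player knowing the whole outcome of the first teleportation. Do similar bounds hold for three or more players?
\item Can the factor $2^c$ in Theorem \ref{thm:lower} be replaced by a polynomial in $c$?
\end{itemize}

\section{Appendix}

\subsection{Correctness of the Protocol}

\begin{proof}[Proof of Lemma \ref{lem:key}]
The amounts of entanglement and communication can be read off from the protocol. Alice's first step uses only $x$ and her own outcomes, and Bob's first step uses only $y$. So the protocol is legal.

Fix $x,y$ and an input $\psi$ on $AB$ and a reference. We may assume that $\psi$ is pure. Operations on disjoint registers commute, so we may analyze them in the order below. We condition on the outcomes $a,b,t$, and abbreviate $U=U_{x,y}$, $W=W_{x,y,a}$, $h=h_y$, $\pi_g=\pi_{x,a,g}$, $T_g=T_{x,y,a,g}$ and $\lambda_{g,\omega}=\lambda(x,y,a,g,\omega)$. Put $\nu=2^{-\ell}|\Omega|^{-1/2}$.

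After Alice's teleportation, $M$ and the reference are in the state $\varphi=(P_a\otimes I)\psi$. Note that $W\varphi=U\psi$. After Bob's encryption the state is
\[
\nu\sum_{g,\omega}\ket{g,\omega}_{G_AK_A}\ket{g,\omega}_{G_BK_B}\otimes h(\omega)\varphi .
\]
Bob's teleportation, followed by Alice's correction $P_b^\dagger$, moves $M$ to Alice and changes nothing else.

Next Alice permutes $K_A$ and measures $G_A$ in the Hadamard basis. Terms with different $g$ are orthogonal on $G_B$. Hence each outcome $t$ has probability $4^{-\ell}$, and the normalized state after it is
\[
\nu\sum_{g,\omega}(-1)^{t\cdot g}\ket{\pi_g(\omega)}_{K_A}\ket{g,\omega}_{G_BK_B}\otimes h(\omega)\varphi .
\]
Now Alice decrypts, and Bob applies the first operation of his second step. The signs $(-1)^{t\cdot g}$ cancel and we get
\[
\xi=\nu\sum_{g,\omega}\ket g_{G_B}\ket{\pi_g(\omega)}_{K_A}\ket{\pi_g(\omega)}_{K_B}\otimes
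W\,\lambda_{g,\omega}\,h(\pi_g(\omega))^\dagger h(\omega)\,\varphi .
\]

Let $\xi^*$ be the vector obtained from $\xi$ by replacing each operator $\lambda_{g,\omega}h(\pi_g(\omega))^\dagger h(\omega)$ by $T_g$. Since every $\pi_g$ is a permutation, the terms for different pairs $(g,\omega)$ are orthogonal. Definition \ref{def:key} therefore gives
\[
\|\xi-\xi^*\|^2\le\nu^2\cdot4^\ell|\Omega|\cdot\delta^2=\delta^2 .
\]
Both are unit vectors, so their trace distance is at most $\delta$.

We have $WT_g\varphi=(I_{A'}\otimes P_g)W\varphi=(I_{A'}\otimes P_g)U\psi$, which does not depend on $\omega$. Summing over $\omega$ for each $g$, and using again that $\pi_g$ is a permutation,
\[
\xi^*=(\Phi_{|\Omega|})_{K_AK_B}\otimes2^{-\ell}\sum_g\ket g_{G_B}\otimes(I_{A'}\otimes P_g)U\psi .
\]
Bob's last operation replaces $\ket g$ by $\beta_g$. By (\ref{eq:tele}), read from right to left, the first $\ell$ qubits of $G_B$ then hold the part $B'$ of $U\psi$. The other $\ell$ qubits of $G_B$ form $\Phi_{2^\ell}$ with the $\ell$ qubits that Alice does not output. Thus $\xi^*$ leads to the state $U\psi$ on the outputs and the reference, tensored with $\Phi_{|\Omega|}$ on $K_AK_B$.

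The bound $\delta$ holds for all $a,b,t$. By convexity it also holds for the mixture over these outcomes.
\end{proof}

\subsection{Nets with Permutations}

\begin{proof}[Proof of Lemma \ref{lem:net}]
Put $\eta=\delta/2$. Call a subset of $U(d)$ a \emph{net} if every unitary is within distance $\eta$ of one of its elements.

A maximal subset of $U(d)$ with pairwise distances greater than $\eta$ is a net. The balls of radius $\eta/2$ around its elements, taken in the real $2d^2$-dimensional space of complex matrices, are disjoint. They lie in the ball of radius $1+\eta/2$ around $0$. Comparing volumes, the net has at most $(1+2/\eta)^{2d^2}=(1+4/\delta)^{2d^2}$ elements. Let $\Omega_0$ be a net of minimum cardinality.

Fix $V$. Right multiplication by $V$ is an isometry of $U(d)$ onto itself, so $\Omega_0V$ is a net too. Form a bipartite graph on two copies of $\Omega_0$ by joining $h$ to $h'$ if $\|hV-h'\|\le\delta$. Let $S\subseteq\Omega_0$, and let $N(S)$ be its set of neighbors.

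We claim that $(\Omega_0\setminus S)V\cup N(S)$ is a net. Any unitary $u$ is within $\eta$ of $hV$ for some $h\in\Omega_0$. If $h\notin S$ we are done. Otherwise choose $h'\in\Omega_0$ within $\eta$ of $u$. Then $\|hV-h'\|\le2\eta=\delta$, so $h'\in N(S)$, and the claim follows.

By minimality, $|\Omega_0|-|S|+|N(S)|\ge|\Omega_0|$. So $|N(S)|\ge|S|$ for all $S$, and Hall's theorem gives a perfect matching. This matching is $\sigma_V$.
\end{proof}

\subsection{Channels and the Swap}

\begin{proof}[Proof of Corollary \ref{cor:channel}]
A channel from $2n$ qubits to $2n$ qubits has a Stinespring isometry with an environment of $4n$ qubits. Extend it to a unitary on $6n$ qubits whose additional $4n$ input qubits start in $\ket0$. Bob supplies these as part of his input. The environment is made part of Alice's output, and she discards it. Now apply Theorem \ref{thm:main} with $k=\ell=n$ and $m=6n$.
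\end{proof}

\begin{proof}[Proof of Claim \ref{cl:swap}]
Suppose that Alice's message has $c$ bits. Give the players $n$ additional EPR pairs, and give Alice a uniformly random $z\in\{0,1\}^{2n}$. She turns the pairs into $\beta_z$ by applying $P_z^\dagger$ to her halves, and uses these halves as her input. After the protocol Bob finds $z$ with probability greater than $1/2$ by measuring in the basis $(\beta_z)$.

If Bob replaces her message by a uniformly random guess, he still succeeds with probability greater than $2^{-c-1}$. He now receives nothing from Alice, so this probability is at most $2^{-2n}$. Hence $c\ge2n$. The other direction is symmetric.
\end{proof}

\subsection{Many Rounds}

\begin{proof}[Proof of Theorem \ref{thm:reuse}]
Use the key space from the proof of Theorem \ref{thm:main} with $\delta=\eps/r$. The set $\Omega$ and the maps $h_y$ depend only on $m$, $\Y$ and $\delta$, so the same key registers can serve in all rounds. Besides these, each round uses $k+m+2\ell\le4m$ fresh EPR pairs.

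For $0\le j\le r$ consider the experiment in which the first $j$ rounds are performed ideally, leaving the key registers in $\Phi_{|\Omega|}$, and the other rounds use the protocol. Experiments $j-1$ and $j$ differ only in round $j$, which in both starts with the key registers in $\Phi_{|\Omega|}$. Apply the second part of Lemma \ref{lem:key}, with everything else as the reference. The two states after round $j$ are within trace distance $\delta$, and later operations cannot increase this distance. So experiments $0$ and $r$ are within $r\delta=\eps$.
\end{proof}

\subsection{Exact Protocols}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Let $\Omega=\Gamma^{\Y}$ and $h_y(\omega)=\omega_y$. Let $\pi_{x,a,g}$ multiply each coordinate $y$ on the right by $T_{x,y,a,g}^\dagger$. This is a $0$-key space, and Lemma \ref{lem:key} applies.

The operators $P_a$ are signed permutation matrices. If the $U_{x,y}$ are permutation matrices, then all $T_{x,y,a,g}$ lie in the group of signed permutation matrices of size $d=2^m$. Its order is $2^d\,d!\le(2d)^d$, whose logarithm is $(m+1)2^m$.
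\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:route}]
Here $k=\ell=1$ and $m=2$. Writing $f=f(x,y)$, we have
\[
T_{x,y,a,g}=\pm P_{fg}\otimes P_{(1+f)g},
\]
where $g$ is viewed as a vector in $\F_2^2$. Choose $u_x,v_y\in\F_2^\rho$ with $u_x\cdot v_y=f(x,y)$. Define the vectors $p_x=(u_x,0)$, $q_x=(u_x,1)$ and $w_y=(v_y,1)$, so that $p_x\cdot w_y=f$ and $q_x\cdot w_y=1+f$.

Let $\Omega$ be the set of pairs $(\omega_1,\omega_2)$ of $2\times(\rho+1)$ matrices over $\F_2$, and put
\[
h_y(\omega_1,\omega_2)=P_{\omega_1w_y}\otimes P_{\omega_2w_y},\qquad
\pi_{x,a,g}(\omega_1,\omega_2)=(\omega_1+gp_x^{\mathsf T},\ \omega_2+gq_x^{\mathsf T}).
\]
Since $P_{s+s'}^\dagger P_s=\pm P_{s'}$, we get $h_y(\pi_{x,a,g}(\omega))^\dagger h_y(\omega)=\pm T_{x,y,a,g}$. So $\Omega$ is a $0$-key space with $\lambda=\pm1$ and $\log|\Omega|=4(\rho+1)$. Lemma \ref{lem:key} adds 5 ebits and gives messages of 4 bits each.
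\end{proof}

\subsection{Lower Bound for Inner Product}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $\alpha$ and $\gamma$ denote the messages of Alice and Bob, so there are $2^c$ pairs $(\alpha,\gamma)$. Let $E^x_{\alpha,s}$ be the POVM element on Alice's half of $\Phi_D$ for message $\alpha$ when her qubit is $\ket s$, $s\in\{0,1\}$. Let $F^y_\gamma$ be Bob's POVM elements. Every instrument with these POVM elements is the one with Kraus operators $\sqrt{F^y_\gamma}$, followed by a channel depending on $\gamma$. Bob can postpone that channel to the second step, so we may assume that he uses these Kraus operators.

Let $\Delta(x,y)$ be the trace distance between Bob's states for $s=0$ and $s=1$ just before the second step, both messages included. With $H^x_\alpha=\frac12(E^x_{\alpha,0}-E^x_{\alpha,1})^{\mathsf T}$ we have
\[
\Delta(x,y)=\sum_{\alpha,\gamma}\frac1D\,\tr\Bigl|\sqrt{F^y_\gamma}\,H^x_\alpha\sqrt{F^y_\gamma}\Bigr| .
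\]
All $H^x_\alpha$ and $F^y_\gamma$ are Hermitian and have norm at most 1.

If $IP(x,y)=1$, then Bob's output is within $1/10$ of $\ket s$, so $\Delta(x,y)\ge0.8$.

Suppose that $IP(x,y)=0$. Let Alice's qubit be half of an EPR pair whose other half is $R$, and consider the state after Alice's second step but before Bob's. The observable $S_1=X_R\otimes X_{A'}$ has expectation at least $0.8$. Let $Z'$ be Bob's optimal $\pm1$-valued observable for guessing $s$. Then $S_2=Z_R\otimes Z'$ has expectation $\Delta(x,y)$. The Hermitian unitaries $S_1,S_2$ anticommute, so $(\mu_1S_1+\mu_2S_2)^2=I$ for every real unit vector $(\mu_1,\mu_2)$. Hence the squares of their expectations sum to at most 1, and $\Delta(x,y)\le0.6$.

By Jackson's theorem there is a real polynomial $p$ of degree $e=O(2^c)$ with $\bigl|p(z)-|z|\bigr|\le2^{-c}/100$ on $[-1,1]$. Its coefficients in the Chebyshev basis are bounded by a constant, and the absolute coefficients of the $j$-th Chebyshev polynomial sum to at most $3^j$. So the absolute coefficients of $p$ sum to $2^{O(e)}$. Define
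\[
\Lambda(x,y)=-0.7+\sum_{\alpha,\gamma}\frac1D\,\tr\,p\Bigl(\sqrt{F^y_\gamma}\,H^x_\alpha\sqrt{F^y_\gamma}\Bigr).
\]
Then $\Lambda(x,y)\ge0.09$ if $IP(x,y)=1$, and $\Lambda(x,y)\le-0.09$ otherwise. For uniform $x,y$ this gives
\begin{equation}\label{eq:corr}
\bigl|\mathbb E\,(-1)^{IP(x,y)}\Lambda(x,y)\bigr|\ge0.09 .
\end{equation}

For $j\ge1$ we have $\tr\bigl((\sqrt F H\sqrt F)^j\bigr)=\tr\bigl((HF)^j\bigr)$. Expanded in matrix entries, this is a sum of $D^{2j}$ products $u(x)v(y)$, where $u$ and $v$ are complex-valued and bounded by 1 in modulus. So $\Lambda$ is a linear combination of such products whose absolute coefficients sum to at most $1+2^c\,2^{O(e)}D^{2e}=(2D)^{O(2^c)}$.

The matrix with entries $(-1)^{IP(x,y)}$ has norm $2^{n/2}$, so each product satisfies $|\mathbb E\,(-1)^{IP(x,y)}u(x)v(y)|\le2^{-n/2}$. With (\ref{eq:corr}) we obtain $0.09\le(2D)^{O(2^c)}\,2^{-n/2}$, that is, $\log(2D)=\Omega(n/2^c)$.
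\end{proof}

\end{document}
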